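\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\cB}{\mathcal B}
\newcommand{\fM}{\mathfrak M}

\title[Conditioned walks on a shifted lattice]{Expansions of all orders for random walks on a shifted lattice conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_n$ be a centred random walk with increments in $\delta+\Z$, and let $\tau_x$ be the first time that $x+S_n\le0$. For $\delta=0$, Tarasov expanded $\pr(x+S_n=y,\tau_x>n)$ in three regimes of $x$ and $y$. We prove expansions of all orders in the same regimes for every real $\delta$, under the same moment condition. The coefficients are Riemann sums twisted by the rotation through $\delta$. For rational $\delta$ they can be replaced by coefficients independent of $n$. For irrational $\delta$ and $x,y$ of order $\sqrt n$ this is possible only up to a finite order, which we determine exactly. For quadratic irrationals we obtain complete expansions with coefficients periodic in $\log n$.
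\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\dots$ be independent copies of a random variable with mean zero and variance $\sigma^2\in(0,\infty)$. We assume that $X_1$ takes values in $\delta+\Z$ for some real $\delta$ and has maximal span $1$. Every lattice law has this form after scaling. Put $S_n=X_1+\dots+X_n$ and, for real $x\ge0$ and $y>0$,
\[
\tau_x=\inf\{n\ge1:x+S_n\le0\},\qquad p_n(x,y)=\pr(x+S_n=y,\ \tau_x>n).
\]
In all asymptotic statements we assume that $y-x\in n\delta+\Z$.

The leading behaviour of $p_n(x,y)$ is known from the work of Caravenna \cite{Car}, Vatutin and Wachtel \cite{VW} and Doney \cite{Don}. Grama and Xiao \cite{GX} gave a one-term approximation with a rate, valid for every $\delta$ and all $x,y$. Denisov, Tarasov and Wachtel \cite{DTW3} proved a corrected diffusion approximation for the distribution function, assuming only a third moment.

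Expansions of higher order have needed more structure. Borovkov \cite{Bor} assumed exponential moments and an absolutely continuous component. For $\delta=0$ and finitely many moments, the starting point $x=0$ was treated in \cite{DTW1,DTW2}. Tarasov \cite{Tar} then allowed arbitrary endpoints. He proved three expansions, according to whether none, one or both of $x,y$ are of order $\sqrt n$.

The case $\delta\notin\Z$ is left open in \cite{Tar}. It includes the enumeration of lattice paths under a line. If $X_1$ equals $\delta\in(0,1)$ with probability $1-\delta$ and $\delta-1$ otherwise, then
\[
(1-\delta)^{-a}\delta^{-b}\,p_{a+b}\bigl(x,\;x+\delta a-(1-\delta)b\bigr)
\]
counts the north-east paths from $(0,0)$ to $(a,b)$ that stay below a line of slope $\delta/(1-\delta)$ and intercept $x/(1-\delta)$. Rational slopes were studied by Banderier and Wallner \cite{BW}.

We prove all three expansions for every $\delta$ and to every order. The new difficulty is that the lowest admissible position at time $k$ is $x+k\delta$ modulo $1$. For irrational $\delta$ the walk therefore sees a rough, non-periodic boundary. We show that its effect does not average out beyond a finite order, so coefficients of a new kind are needed.

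\subsection{Navigation}
Section~\ref{s:main} states the results and outlines the method. Theorem~\ref{t1} is proved in Section~\ref{s:1}. Section~\ref{s:zero} treats walks started at zero, from which Theorems~\ref{t2} and~\ref{t3} follow in Sections~\ref{s:2} and~\ref{s:3}. Section~\ref{s:ar} contains the arithmetic part.

\section{Main results}\label{s:main}

Throughout, $r\ge0$ is an integer and
\[
\E|X_1|^{r+3}<\infty .
\]
Constants may depend on $r$ and on the law of $X_1$. Let $g_t$ be the centred normal density with variance $\sigma^2t$, with $g_t=0$ for $t\le0$. Primes on $g_t$ denote derivatives in space. Put $V(x)=-\E S_{\tau_x}$, and let $V^*$ be the same function for the walk $-S_n$. We write $\T=\R/\Z$ and
\[
u=x/\sqrt n,\qquad v=y/\sqrt n .
\]

\begin{definition}
A \emph{kernel of depth} $d\ge0$ is a function $K(t)=(t_1\cdots t_d)^{-1/2}\widetilde K(t)$, where $\widetilde K\in C^\infty([0,\infty)^d)$ and
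\[
|\partial^a\widetilde K(t)|\le C_a\prod_{i=1}^d(1+t_i)^{-1-a_i}
\]
for every multi-index $a$. The best constants $C_a$ are the seminorms of $K$. For a bounded function $f$ on $\T^d$, the associated \emph{orbit sum} is
\[
\langle K,f\rangle_n=\frac1{n^d}\sum_{m_1,\dots,m_d\ge1}K\Bigl(\frac{m_1}n,\dots,\frac{m_d}n\Bigr)f(m_1\delta,\dots,m_d\delta).
\]
A function on $\T$ is \emph{piecewise polynomial} if it agrees with a polynomial on $(0,1)$.
\end{definition}

Orbit sums are bounded in $n$, since $|\langle K,f\rangle_n|\le C_0\pi^d\sup|f|$. Those of depth $0$ do not depend on $n$. We start with both endpoints near the boundary.

\begin{theorem}\label{t1}
For every $\delta$, uniformly in $n\ge1$ and $x,y>0$,
\[
p_n(x,y)=\sum_{\nu=0}^r\frac{U_\nu(n;x,y)}{n^{(\nu+3)/2}}+O\left(\frac{(1+x)(1+y)(1+x+y)^{r+1}}{n^{(r+4)/2}}\right).
\]
Here $U_0=2V(x)V^*(y)/(\sigma^3\sqrt{2\pi})$, and $U_\nu$ is a finite sum of orbit sums $\langle K,f_{x,y}\rangle_n$ of depth $d\le\nu$. The kernels depend only on $r$, and
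\begin{equation}\label{fxy}
f_{x,y}(\theta)=\sum_{z\in\theta+\Z^d}\pi(z)\,W\Bigl(x-\sum_iz_i^-,\ y-\sum_iz_i^+\Bigr).
\end{equation}
The polynomials $\pi$ and the functions $W$ do not depend on $n,x,y$. Each $W$ vanishes outside $(0,\infty)^2$, and is left-continuous and locally of bounded variation in each variable. Moreover, $|f_{x,y}|\le C(1+x)(1+y)(1+x+y)^\nu$.
\end{theorem}

The coefficient $U_1$ is written out in \eqref{U1}. The next expansion is meant for $y$ of order $\sqrt n$.

\begin{theorem}\label{t2}
For every $\delta$, uniformly in $n\ge2$, $x\ge0$ and $y\ge1$,
\[
p_n(x,y)=\sum_{\nu=0}^r\frac{P_\nu(n;x,v)}{n^{(\nu+2)/2}}+O\left(\frac{(1+x)^{r+2}\log n}{\min(\sqrt n,y)^{r+3}}\right).
\]
Here $P_0=-2V(x)g_1'(v)$, and $P_\nu$ is a finite sum of orbit sums $\langle K_v,f_x\rangle_n$ of depth at most $\nu$. The kernels depend smoothly on $v>0$. The functions $f_x$ have bounded variation in each variable, and $|f_x|\le C(1+x)^{\nu+1}$. For $x=0$ they are products of piecewise polynomial functions of one variable.
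\end{theorem}

When both endpoints are of order $\sqrt n$, only piecewise polynomial functions occur. The first of them is the sawtooth $\xi(\theta)=\{-\theta\}-\frac12$, where braces denote the fractional part.

\begin{theorem}\label{t3}
For every $\delta$, uniformly in $n\ge2$ and $x,y\ge1$,
\[
p_n(x,y)=\sum_{\nu=0}^r\frac{B_\nu(n;\{x\},u,v)}{n^{(\nu+1)/2}}+O\left(\frac{n\log n}{\min(\sqrt n,x,y)^{r+4}}\right).
\]
Here $B_0=g_1(v-u)-g_1(v+u)$, and $B_\nu$ is a finite sum of orbit sums $\langle K_{u,v},f\rangle_n$ of depth at most $\nu$. The kernels depend smoothly on $u,v>0$. Each $f$ is a product of piecewise polynomial functions of one variable, at most one of which is translated by $x$. For $r\ge1$,
\begin{equation}\label{B1}
B_1=B_1^\circ(u,v)+\frac{2\sigma^2}n\sum_{k=1}^{n-1}\xi(x+k\delta)\,g'_{k/n}(u)\,g'_{1-k/n}(v)
\end{equation}
with a smooth function $B_1^\circ$.
\end{theorem}

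No arithmetic condition has been imposed so far. The arithmetic of $\delta$ decides how far the orbit sums can be simplified.

\begin{theorem}\label{t4}
Let $\delta$ be rational with denominator $q$. Then the three expansions hold, with the same remainders, with coefficients that do not depend on $n$. In this form:
\begin{itemize}
\item $U_\nu=0$ for odd $\nu$;
\item $P_\nu$ is $g_1(v)$ times a polynomial in $v$;
\item $B_\nu$ is a combination of $g_1(v-u)$ and $g_1(v+u)$ with polynomial coefficients in $u,v$, and these polynomials depend on $x$ only through $\{qx\}$.
\end{itemize}
\end{theorem}

For $\delta=0$ this gives the expansions of \cite[Theorems 1--3]{Tar} under the same moment condition and with smaller remainders. In the first, the factor $\log^{\lfloor(r+2)/2\rfloor}n$ disappears. In the second, for bounded $x$ and $y\asymp\sqrt n$, the bound $o(n^{-(r+2)/2})$ becomes $O(n^{-(r+3)/2}\log n)$. In the third, for $x,y\asymp\sqrt n$, the bound $o(n^{-(r+1)/2})$ becomes $O(n^{-(r+2)/2}\log n)$.

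For irrational $\delta$ the relevant condition is
\begin{equation}\label{D}
\inf_{q\ge1}\,q^2\,\|q\delta\|^\rho>0,\tag{$D_\rho$}
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer.

\begin{theorem}\label{t5}
Let $\delta$ be irrational and $0<\rho<r$. There exist $C^1$ functions $\widetilde B_\nu$ such that
\begin{equation}\label{pure}
p_n(x,y)=\sum_{0\le\nu<\rho+1}\frac{\widetilde B_\nu(u,v)}{n^{(\nu+1)/2}}+O\bigl(n^{-1-\rho/2}\bigr),
\end{equation}
locally uniformly in $u,v>0$, if and only if \eqref{D} holds.

If \eqref{D} holds and $\rho\ne1$, then also, uniformly for bounded $x,y>0$,
\begin{equation}\label{pure1}
p_n(x,y)=U_0(x,y)\,n^{-3/2}+\widetilde U(x,y)\,n^{-5/2}+O\bigl(n^{-2-\rho/2}\bigr),
\end{equation}
where $\widetilde U$ is locally bounded and left-continuous in each variable.
\end{theorem}

By Dirichlet's theorem, \eqref{D} fails for $\rho>2$. Hence for no irrational $\delta$ can an expansion of the form \eqref{pure} have remainder $O(n^{-2-\varepsilon})$, even if $X_1$ is bounded. For $r\ge3$, the remainder $O(n^{-2})$ is attained exactly for the badly approximable $\delta$. Almost every $\delta$ satisfies \eqref{D} for all $\rho<2$. So does every algebraic irrational, by Roth's theorem.

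For quadratic irrationals we can describe all the terms beyond this barrier.

\begin{theorem}\label{t6}
Let $\delta$ be a quadratic irrational. Then, locally uniformly in $u,v>0$,
\begin{align*}
p_n(0,y)&=\sum_{\nu=0}^r\frac{\Phi_\nu(\log n,v)}{n^{(\nu+2)/2}}+O\bigl(n^{-(r+3)/2}\log n\bigr),\\
p_n(x,y)&=\sum_{\nu=0}^r\frac{\Psi_\nu(\log n,u,v)}{n^{(\nu+1)/2}}+O\bigl(n^{-(r+2)/2}\log n\bigr),\qquad x\in\Z .
\end{align*}
In their first argument, $\Phi_\nu$ and $\Psi_\nu$ are continuous and periodic, with a period depending only on $\delta$. They are constant in this argument for $\nu\le2$, but $\Psi_3$ is not.
\end{theorem}

\begin{remark}
We prove that \eqref{D} is necessary only when $x$ and $y$ are both of order $\sqrt n$. We do not prove a version of Theorem~\ref{t6} with both endpoints bounded. The factor $\log n$ in Theorems~\ref{t2} and~\ref{t3} is not claimed to be optimal.
\end{remark}

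\subsection{About the method}

For $\delta=0$, the argument in \cite{DTW1,Tar} expands the Wiener--Hopf factors at their only singularity, $s=1$. For irrational $\delta$, every point $e^{2\pi\ii l\delta}$ can contribute a singularity, and these points are dense in the unit circle.

We therefore use the factors only against functions that are smooth in time. Spitzer's identity represents $p_n(x,y)$ as a sum over collections of free pieces of path. Up to a negligible error, one piece has length of order $n$. We let that piece absorb the constraint on the endpoint, and its Edgeworth expansion supplies the smooth function. What remains is the exponential of a small element of a Banach algebra of measures. Its Taylor series produces the orbit sums.

For a distant endpoint we first treat $x=0$, using the decomposition at the exit time from \cite{DTW2}. Bernoulli functions enter here as they do in Esseen's expansion for lattice laws \cite{Ess}. Theorems~\ref{t2} and~\ref{t3} then follow by splitting the path at its minimum. This splitting is standard \cite{Don}, and \cite{Tar} suggests it as an alternative in the second regime. The use of units for Theorem~\ref{t6} goes back to Hecke's work \cite{Hec} on the series $\sum(\{m\delta\}-\frac12)m^{-s}$.

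\section{Proof of Theorem \ref{t1}}\label{s:1}

We first collect known facts. By \cite[Lemmas 3--5]{DTW3} and the local limit theorem,
\begin{equation}\label{apriori}
\pr(\tau_x>n)\le\frac{C(1+x)}{\sqrt n},\qquad p_n(x,y)\le\frac{C(1+x)}n\min\Bigl(1,\frac{1+y}{\sqrt n}\Bigr).
\end{equation}
Define measures on $[0,\infty)$ by
\[
b_k^+(z)=\pr(S_k=z;\,S_1,\dots,S_k>0),\qquad b_k^-(z)=\pr(S_k=-z;\,S_1,\dots,S_k\le0).
\]
Then $G^\pm=\sum_{k\ge0}b_k^\pm$ are the renewal measures of the strict ascending ladder height $Z^+$ and the weak descending ladder height $Z^-=-S_{\tau_0}$. They are bounded on unit intervals, which gives $\E(Z^\pm)^{r+2}<\infty$. Further,
\begin{equation}\label{ladder}
V(x)=\E Z^-\,G^-[0,x),\qquad V^*(y)=\E Z^+\,G^+[0,y),\qquad \E Z^+\,\E Z^-=\sigma^2/2
\end{equation}
for $x,y>0$; see \cite[Chapters XII and XVIII]{Fel}.

Write $\gamma_m(z)=\pr(S_m=z)$. Let $mL_m$ be the law of $(S_m^-,S_m^+)$, and let $\mu_n$ be the law of $(a,b)=(-\min_{k\le n}S_k,\ S_n-\min_{k\le n}S_k)$, where $S_0=0$. Splitting at the last minimum and Spitzer's identity \cite{Spi} give
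\begin{equation}\label{spitzer}
\mu_n=\sum_{k=0}^nb_k^-\otimes b_{n-k}^+,\qquad \sum_{n\ge0}s^n\mu_n=\exp\Bigl(\sum_{m\ge1}s^mL_m\Bigr).
\end{equation}
The exponential is taken with respect to convolution. For $x>0$ we have $p_n(x,y)=\mu_n\{a<x,\ b-a=y-x\}$.

Let $\varphi$ be the characteristic function of $X_1$. Let $\varphi_0$ be the part of degrees $3,\dots,r+2$ of the Taylor polynomial of $\log\varphi$. Define the Edgeworth sum $\widetilde\gamma_t$ by its Fourier transform: it is $e^{-t\sigma^2\omega^2/2}$ times the sum of the terms $t^a\omega^j$ of $e^{t\varphi_0(\omega)}$ with $j-2a\le r$. Thus $\widetilde\gamma_t-g_t$ is a linear combination of the functions
\begin{equation}\label{edge1}
t^ag_t^{(j)},\qquad a\ge1,\quad1\le j-2a\le r .
\end{equation}
Since $\sigma^2tg_t^{(j+1)}=-zg_t^{(j)}-jg_t^{(j-1)}$, the function $\widetilde\gamma_t(z)$ is also a linear combination of
\begin{equation}\label{edge2}
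z^ag_t^{(j)}(z),\qquad a\ge0,\quad0\le j-a\le r .
\end{equation}
On $m\delta+\Z$ we have $\gamma_m=\widetilde\gamma_m+O(m^{-(r+2)/2})$; see \cite[Chapter VII]{Pet} or Lemma~\ref{llt} below.

Expanding \eqref{edge2} in $z$ gives polynomials $\pi_l$ of degree at most $2l$, with $\pi_0=1/(\sigma\sqrt{2\pi})$, such that
\begin{equation}\label{gam}
\gamma_m(z)=\sum_{0\le2l<N}\pi_l(z)m^{-l-1/2}+O\bigl(R^Nm^{-(N+1)/2}\bigr),\qquad 0\le N\le r+1,
\end{equation}
for $R\ge1$ and $z\in m\delta+\Z$ with $|z|\le R$. For $m\le R^2$ this is trivial, because every term is bounded by the remainder.

We need one summation identity. For a smooth function $\psi$ on $[0,\infty)$, an integer $i\ge1$ and a bounded function $h$ on $\T$, put
\[
\Delta_i\psi(t)=\psi(t)-\sum_{0\le j<i/2}\frac{\psi^{(j)}(0)}{j!}t^j,\qquad H_{i,h}(\psi)=\sum_{m\ge1}\frac{h(m\delta)}{m^{1+i/2}}\,\Delta_i\psi(m).
\]
We use $H_{i,h}$ only for odd $i$. It scales as
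\begin{equation}\label{scale}
H_{i,h}\bigl(\psi(\cdot/n)\bigr)=n^{-i/2}\bigl\langle t^{-1-i/2}\Delta_i\psi,\;h\bigr\rangle_n .
\end{equation}
For odd $i$, the function $t^{-1-i/2}\Delta_i\psi$ is a kernel whenever $\psi$ and its derivatives decay exponentially.

Suppose that, for some $A\ge1$ and $\varepsilon>0$,
\begin{equation}\label{psi}
\sup|\psi^{(j)}|\le A\varepsilon^j,\qquad0\le j\le r+2 .
\end{equation}
Then $|\Delta_i\psi(t)|\le CA\min\bigl((\varepsilon t)^J,(\varepsilon t)^{J-1}\bigr)$ with $J=\lceil i/2\rceil$. Hence, for $1\le i\le r+2$,
\begin{equation}\label{Hbound}
\sum_{m\ge1}\frac{|\Delta_i\psi(m)|}{m^{1+i/2}}\le
\begin{cases}CA\varepsilon^{i/2},&i\text{ odd},\\ CA\varepsilon^{i/2}\log(2/\varepsilon),&i\text{ even},\ \varepsilon\le1.\end{cases}
\end{equation}
Now let $1\le N\le r+2$, and let a sequence in a Banach space satisfy
\[
a_m=\sum_{i<N}h_i(m\delta)m^{-1-i/2}+e_m,\qquad e_m=O(m^{-1-N/2}).
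\]
In such sums $i$ always runs over positive odd integers. Rearranging absolutely convergent series gives
\begin{equation}\label{sumid}
\sum_m\psi(m)a_m=\sum_{0\le2j<N}c_j\psi^{(j)}(0)+\sum_{i<N}H_{i,h_i}(\psi)+\sum_me_m\Delta_N\psi(m),
\end{equation}
where
\[
c_j=\frac1{j!}\sum_mm^j\Bigl(a_m-\sum_{i<2j}h_i(m\delta)m^{-1-i/2}\Bigr).
\]

Fix $x,y>0$, and put $Q=[0,x)\times[0,y)$ and $R=1+x+y$. The complex measures on $Q$ form a commutative Banach algebra, with the total variation norm and with convolution restricted to $Q$. In this algebra
\[
G:=\exp\Bigl(\sum_mL_m\Bigr)=G^-\otimes G^+,\qquad\|G\|\le C(1+x)(1+y).
\]
Let $\Pi_{2l+1}(\theta)$ be the measure with mass $\pi_l(z)$ at $(z^-,z^+)$ for each $z\in\theta+\Z$. Then $\|\Pi_i\|\le CR^i$, and \eqref{gam} gives
\begin{equation}\label{Lm}
\Bigl\|L_m-\sum_{i<N}\Pi_i(m\delta)m^{-1-i/2}\Bigr\|\le CR^Nm^{-1-N/2},\qquad1\le N\le r+2 .
\end{equation}
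Let $c_j$ be the coefficients in \eqref{sumid} for $a_m=L_m$. They are restrictions to $Q$ of locally finite measures that do not depend on $x,y$. Put $D_{2j}=c_j\psi^{(j)}(0)$ for $j\ge1$, and $D_i=H_{i,\Pi_i}(\psi)$ for odd $i$. Let $Y_\nu(\psi)$ be the coefficient of $\zeta^\nu$ in $\exp(\zeta D_1+\zeta^2D_2+\cdots)$.

\begin{proposition}\label{exp}
Let $\psi$ satisfy \eqref{psi}, $\psi(0)=1$ and $|\psi|\le1$. Then $\|Y_\nu(\psi)\|\le C(AR\sqrt\varepsilon)^\nu$ for $\nu\le r$, and
\[
\Bigl\|\exp\Bigl(\sum_m\psi(m)L_m\Bigr)-G*\sum_{\nu=0}^rY_\nu(\psi)\Bigr\|\le C\|G\|\,(AR\sqrt\varepsilon)^{r+1}.
\]
The same holds with $Q=[0,x)\times\{0\}$, $R=1+x$ and $G=G^-$.
\end{proposition}

\begin{proof}
Let $1\le j\le(r+1)/2$. By \eqref{Lm}, the $m$th term of the series for $c_j$ is both $O(R^{2j-1}m^{-1/2})$ and $O(R^{2j+1}m^{-3/2})$. So $\|c_j\|\le CR^{2j}$. Together with \eqref{Hbound}, this gives $\|D_\nu\|\le CA(R\sqrt\varepsilon)^\nu$ for $\nu\le r+1$, and the bound on $Y_\nu$ follows.

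The $L_m$ are positive and $|\psi|\le1$, so the exponential has norm at most $\|G\|$. We may therefore assume that $R\sqrt\varepsilon\le1$. Apply \eqref{sumid}, taking for $N$ the odd one of $r+1$ and $r+2$. This gives
\[
D:=\sum_m(\psi(m)-1)L_m=D_1+\dots+D_r+O\bigl(A(R\sqrt\varepsilon)^{r+1}\bigr).
\]
In particular $\|D\|\le CAR\sqrt\varepsilon$. The exponential in the statement is $G*e^D$. For $0\le\theta\le1$ we have $\|G*e^{\theta D}\|\le\|G\|$, because $|1-\theta+\theta\psi|\le1$. Taylor's formula now yields
\[
G*e^D=G*\sum_{k\le r}D^{*k}/k!+O(\|G\|\|D\|^{r+1}).
\]
It remains to insert the expansion of $D$. The proof for the second choice of $Q$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $t_0=1/(2r+2)$. Choose a smooth $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,t_0/2]$ and $\eta=1$ on $[t_0,\infty)$. For fixed $n$ and $0\le\vartheta\le1$ define
\[
\sum_ks^k\mu_k^\vartheta=\exp\Bigl(\sum_ms^m\bigl(1-\vartheta\eta(m/n)\bigr)L_m\Bigr),\qquad p_k^\vartheta(x,y)=\mu_k^\vartheta\{a<x,\ b-a=y-x\}.
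\]
Then $0\le\mu_k^\vartheta\le\mu_k^0=\mu_k$.

\emph{Step 1: $p_n^1$ is negligible.} Differentiating in $s$ gives
\[
kp_k^1(x,y)\le\sum_{m\le t_0n}\ \sum_{-x<z<y}\gamma_m(z)\,p^1_{k-m}(x-z^-,y-z^+).
\]
Let $M_k$ be the supremum of $p_k^1$ over $(0,x]\times(0,y]$. For $k\ge n/2$ we obtain
\[
M_k\le CRn^{-1/2}\max_{k-t_0n\le k'\le k}M_{k'} .
\]
Starting from $k=n$, we apply this $r+1$ times. All indices stay at least $n/2$, so \eqref{apriori} gives
\[
p_n^1(x,y)\le C(1+x)(1+y)n^{-3/2}(R/\sqrt n)^{r+1}.
\]
This is the remainder in the theorem.

\emph{Step 2: the long piece.} If $z=y-x-b+a$, then $a+z^-<x$ holds exactly when $(a,b)\in Q$. Differentiating in $\vartheta$ therefore gives
\[
p_n(x,y)-p_n^1(x,y)=\int_0^1\sum_{m=1}^n\frac{\eta(m/n)}m\int_Q\gamma_m(y-x-b+a)\,\mu^\vartheta_{n-m}(da,db)\,d\vartheta .
\]
The argument of $\gamma_m$ lies in $m\delta+\Z$ and has modulus at most $R$. Insert \eqref{gam} with $N=r+1$. Since $m\ge t_0n/2$ and $\sum_k\|\mu_k^\vartheta\|\le\|G\|$, the error is again of the allowed size.

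\emph{Step 3: expansion.} Let $\widehat F_l$ be the Laplace transform of $\eta(t)t^{-l-3/2}$. It decays faster than any power on the line $\Re w=1$. With $\psi(t)=e^{-wt}(1-\vartheta\eta(t))$, Laplace inversion gives
\[
\sum_{m=1}^n\frac{\eta(m/n)}{m^{l+3/2}}\,\mu_{n-m}^\vartheta=\frac{n^{-l-3/2}}{2\pi\ii}\int_{\Re w=1}e^w\widehat F_l(w)\exp\Bigl(\sum_m\psi(m/n)L_m\Bigr)dw .
\]
Apply Proposition~\ref{exp} to $\psi(\cdot/n)$, with $\varepsilon=1/n$ and $A=C|w|^{r+2}$. For the $l$th term we truncate at order $r-2l$, that is, we use the proposition with $r-2l$ in place of $r$. The error is integrable in $w$ and of the allowed size. This proves the expansion, with
\[
U_\nu=\sum_{2l+\nu'=\nu}\frac{n^{\nu'/2}}{2\pi\ii}\int_0^1\!\int_{\Re w=1}e^w\widehat F_l(w)\int_Q\pi_l(y-x-b+a)\,\bigl(G*Y_{\nu'}(\psi(\cdot/n))\bigr)(da,db)\,dw\,d\vartheta .
\]

Consider a monomial $D_{i_1}*\dots*D_{i_d}*D_{2j_1}*D_{2j_2}*\cdots$ of $Y_{\nu'}$, with $i_1,\dots,i_d$ odd. By \eqref{scale} it contributes an orbit sum of depth $d\le\nu$. Its kernel is a constant times
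\[
\int_0^1\!\int_{\Re w=1}e^w\widehat F_l(w)\prod_k\psi^{(j_k)}(0)\prod_{k=1}^dt_k^{-1-i_k/2}\Delta_{i_k}\psi(t_k)\,dw\,d\vartheta .
\]
This is a kernel because the seminorms of the factors grow polynomially in $|w|$. The function $f_{x,y}$ has the form \eqref{fxy}, with $\pi(z)=\prod_k\pi_{(i_k-1)/2}(z_k)$ and
\[
W(x,y)=\int_{[0,x)\times[0,y)}\pi_l(y-x-b+a)\,(G*c_{j_1}*c_{j_2}*\cdots)(da,db).
\]
The stated properties of $W$ follow from this formula. The bound on $f_{x,y}$ follows from those on $G$, $\Pi_i$ and $c_j$. Finally $U_0=\pi_0G(Q)$, and \eqref{ladder} gives its value.
\end{proof}

For $\nu=1$ the formula reads $U_1=\langle K,f_{x,y}\rangle_n$, where
\begin{equation}\label{U1}
K(t)=t^{-3/2}\Bigl(\frac{\varpi(t)}{(1-t)^{3/2}}-1\Bigr),\qquad f_{x,y}(\theta)=\pi_0\sum_{\substack{z\in\theta+\Z\\-x<z<y}}U_0(x-z^-,y-z^+).
\end{equation}
Here $\varpi(t)=\eta(1-t)(1-\eta(t)/2)$, and the fraction is zero for $t\ge1$. Since $\varpi(t)+\varpi(1-t)=1$, the integral of $K$ is half the analytically continued beta integral:
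\begin{equation}\label{beta}
\int_0^\infty K(t)\,dt=\frac{\Gamma(-1/2)^2}{2\,\Gamma(-1)}=0 .
\end{equation}

\section{Preliminary estimates for walks started at zero}\label{s:zero}

We need the remainder in the local limit theorem to be smooth.

\begin{lemma}\label{llt}
There is a function $e(t,z)$, defined for $t\ge1$ and $z\in\R$, such that
\[
|e|+\sqrt t\,|\partial_ze|+t\,|\partial_te|\le C\sqrt t\,(\sqrt t+|z|)^{-r-3}
\]
and $\gamma_m(z)=\widetilde\gamma_m(z)+e(m,z)+O\bigl(e^{-cm}(1+|z|)^{-r-3}\bigr)$ for $z\in m\delta+\Z$.
\end{lemma}

\begin{proof}
Near zero, $\log\varphi=-\sigma^2\omega^2/2+\varphi_0+\varphi_1$, where $\varphi_1^{(j)}(\omega)=O(|\omega|^{r+3-j})$ for $j\le r+3$. Let $\Theta_t$ be the difference between $\varphi^t$ and the Fourier transform of $\widetilde\gamma_t$. Taylor's formula for $e^{t\varphi_0}e^{t\varphi_1}$ gives, in a fixed neighbourhood of zero,
\[
|\partial_\omega^j\Theta_t|+t\,|\partial_t\partial_\omega^j\Theta_t|\le Ct^{(j-r-1)/2}e^{-ct\omega^2},\qquad j\le r+3 .
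\]
Multiply $\Theta_t$ by a smooth cutoff that is supported in this neighbourhood and equals $1$ near zero. Let $e(t,\cdot)$ be the inverse Fourier transform of the product. The bounds on $e$ follow by estimating the integral directly and after $r+3$ integrations by parts.

The remaining frequencies contribute an exponentially small amount, because the span is $1$. There too we may integrate by parts $r+3$ times. No boundary terms arise at $\pm\pi$, since $(\varphi^m)^{(j)}(\omega)e^{-\ii\omega z}$ is $2\pi$-periodic for $z\in m\delta+\Z$.
\end{proof}

We use the Euler--Maclaurin formula in the form
\begin{equation}\label{EM}
\sum_{k\ge0}F(\theta+k)=\int_0^\infty F-\sum_{j=1}^r\frac{\cB_j(\theta)}{j!}F^{(j-1)}(0)+O\Bigl(\int_0^\infty|F^{(r+1)}|\Bigr),\qquad0\le\theta\le1,
\end{equation}
where $\cB_j$ are the Bernoulli polynomials.

For $\Re\lambda>0$, write $\kappa=\sqrt{2\lambda}/\sigma$ and $H_{i,h}(\lambda)=H_{i,h}(e^{-\lambda\,\cdot})$. A \emph{symbol of weight} $\nu$ is a linear combination of products
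\begin{equation}\label{symbol}
\lambda^{a/2}H_{i_1,h_1}(\lambda)\cdots H_{i_d,h_d}(\lambda),\qquad a+i_1+\dots+i_d=\nu,
\end{equation}
with an integer $a\ge0$, odd $i_k$ and piecewise polynomial $h_k$. It is analytic in $\Re\lambda>0$, and it is $O(|\lambda|^{\nu/2})$ there by \eqref{Hbound}.

Multiply \eqref{symbol} by $e^{-\kappa y}(y\sqrt\lambda)^b$ and invert the Laplace transform at time $ns$. By \eqref{scale}, the result is
\begin{equation}\label{invert}
n^{-1-\nu/2}\langle K_{s,v},\,h_1\otimes\dots\otimes h_d\rangle_n,
\end{equation}
where
\[
K_{s,v}(t)=\frac{v^b}{2\pi\ii}\int_{\Re w=1}e^{ws-v\sqrt{2w}/\sigma}\,w^{(a+b)/2}\prod_{k=1}^dt_k^{-1-i_k/2}\Delta_{i_k}[e^{-w\,\cdot}](t_k)\,dw .
\]
This kernel is smooth in $s\in\R$ and $v>0$, and it vanishes for $s\le0$. The same is true for $a=-1$. Remainders will be estimated using $\Re\kappa\ge c|\lambda|^{1/2}$ and
\begin{equation}\label{intbound}
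\int_{\Re\lambda=1/n}|\lambda|^{\nu/2}e^{-cy|\lambda|^{1/2}}|d\lambda|\le Cy^{-\nu-2},\qquad\nu\ge0 .
\end{equation}

\begin{proposition}\label{zero}
There are functions $\beta^\pm=\beta_0^\pm+\dots+\beta_r^\pm$ such that
\[
b_k^\pm(y)=\beta^\pm(k,y)+O\bigl(k^{-1/2}y^{-r-2}+y^{-r-3}\log n\bigr)
\]
for $n\ge2$, $1\le k\le n$ and $y\ge1$ with $y\in\pm k\delta+\Z$. The Laplace transform $\widehat\beta_\nu^\pm(\lambda,y)$ in time is a finite sum of terms $e^{-\kappa y}(y\sqrt\lambda)^b$ multiplied by symbols of weight $\nu$. Moreover,
\[
\widehat\beta_0^\pm=2\sigma^{-2}\,\E Z^\mp\,e^{-\kappa y}.
\]
If $r\ge1$, there is a function $h$ such that $\widehat\beta_1^\pm\pm H_{1,h}\widehat\beta_0^\pm$ contain no factor $H$.
\end{proposition}

\begin{proof}
We treat $b^+$, and write $\tau=\tau_0$ and $Z=Z^-$. For $b^-$, reflect the walk and make the exit inequality strict.

\emph{Step 1: reduction to $\widetilde\gamma$.} By the Markov property,
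\[
b_k^+(y)=\gamma_k(y)-\E[\gamma_{k-\tau}(y+Z);\tau\le k].
\]
Replace $\gamma$ by $\widetilde\gamma$ in both terms. By Lemma~\ref{llt}, the error is $O(y^{-r-2})$ on the event $\{\tau>k/2\}$. On its complement the error is $O\bigl((\tau/k+Z/\sqrt k+e^{-ck})y^{-r-2}\bigr)$. By \eqref{apriori}, the expected error is $O(k^{-1/2}y^{-r-2})$.

Let $\Re\lambda=1/n$. The Laplace transform of $g_t(y)$ is $e^{-\kappa y}/(\sigma^2\kappa)$. By \eqref{edge2}, the transform $\widehat\gamma(\lambda,y)$ of $\widetilde\gamma_t(y)$ is a combination of the functions $\lambda^{(j-1)/2}(y\sqrt\lambda)^be^{-\kappa y}$ with $0\le j\le r$. Since $\E Z^{r+2}<\infty$, Taylor's formula shows that $t\mapsto\widetilde\gamma_t(y)-\E\widetilde\gamma_{t-\tau}(y+Z)$ has transform
\begin{equation}\label{taylor}
\sum_{\ell=0}^{r+1}\frac{(-1)^\ell}{\ell!}\chi_\ell(\lambda)\,\partial_y^\ell\widehat\gamma(\lambda,y)+O\bigl(|\lambda|^{(r+1)/2}e^{-cy|\lambda|^{1/2}}\bigr).
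\end{equation}
Here $\chi_\ell$ is the $\ell$th derivative at $\zeta=0$ of the Wiener--Hopf factor
\[
1-\E e^{-\lambda\tau-\zeta Z}=\exp\Bigl(-\sum_m\frac{e^{-\lambda m}}m\E[e^{\zeta S_m};S_m\le0]\Bigr).
\]
Put $\Lambda_\ell=\sum_mm^{-1}e^{-\lambda m}\E[S_m^\ell;S_m\le0]$. Then $\chi_\ell$ is $e^{-\Lambda_0}$ times a combination of products $\Lambda_{\ell_1}\Lambda_{\ell_2}\cdots$, with positive indices summing to $\ell$.

\emph{Step 2: truncated moments.} We claim that, for $0\le\ell\le r+1$,
\begin{equation}\label{mom}
\E[S_m^\ell;S_m\le0]=\tfrac12\mathbf 1_{\ell=0}+\sum_{j=1}^\ell c_{\ell,j}m^{j/2}+\sum_{i<r+1-\ell}\frac{h_{\ell,i}(m\delta)}{m^{i/2}}+O\bigl(m^{(\ell-r-1)/2}\bigr),
\end{equation}
where $i$ is odd and the $h_{\ell,i}$ are piecewise polynomial.

Replacing $\gamma_m$ by $\widetilde\gamma_m$ costs $O(m^{(\ell-r-1)/2})$, by Lemma~\ref{llt}. Now apply \eqref{EM} to $F(z)=(-z)^\ell\widetilde\gamma_m(-z)$ with $\theta=\{-m\delta\}$. The remainder has the same size. By \eqref{edge2}, the boundary terms involve only negative odd powers of $\sqrt m$.

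In the integral, a term $m^ag_m^{(j)}$ gives a multiple of $m^{a+(\ell-j)/2}$. If $\ell-j$ is even, this is half the integral over $\R$, which vanishes for $j>\ell$. By \eqref{edge1}, the only non-positive integer power of $m$ that occurs is therefore the constant $\frac12$ for $\ell=0$. This proves \eqref{mom}.

\emph{Step 3: expansion of $\chi_\ell$.} Let $|\lambda|\le1$. Up to functions analytic in $|\lambda|<2\pi$, the sum $\sum_me^{-\lambda m}m^{j/2-1}$ equals $\Gamma(j/2)\lambda^{-j/2}$ for $j\ge1$ and $-\log\lambda$ for $j=0$. For $\ell\le r$, treat the other terms of \eqref{mom} by \eqref{sumid} and \eqref{Hbound}, with $N=r+1-\ell$. It follows that
\[
\lambda^{\ell/2}\Lambda_\ell+\tfrac12\mathbf 1_{\ell=0}\log\lambda
\]
is a sum of symbols of weights $0,\dots,r$ plus $O(|\lambda|^{(r+1)/2}\log(2/|\lambda|))$. In particular it is bounded.

For $\ell=r+1$ the same expansion holds with error $O(|\lambda|^{(r+1)/2}\log n)$, because $\sum_me^{-m/n}/m\le C\log n$. The quantity $\Lambda_{r+1}$ enters only linearly. Hence, for every $\ell\le r+1$, the function $\lambda^{(\ell-1)/2}\chi_\ell$ is a sum of symbols of weights $0,\dots,r$ plus $O(|\lambda|^{(r+1)/2}\log n)$.

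Insert this into \eqref{taylor}, and let $\widehat\beta_\nu^+$ collect the terms of weight $\nu\le r$. The total error is $O(|\lambda|^{(r+1)/2}e^{-cy|\lambda|^{1/2}}\log n)$. For $|\lambda|>1$ this bound holds trivially, since $y\ge1$. Inversion and \eqref{intbound} give the expansion of $b_k^+$.

\emph{Step 4: the first two terms.} As $\lambda\downarrow0$, we have $\chi_1\to\E Z$, and $\chi_\ell$ stays bounded for $\ell\ge2$. The classical relation $\pr(\tau>n)\sim\sqrt{2/\pi}\,\E Z/(\sigma\sqrt n)$ gives $\chi_0\sim\kappa\E Z$. This identifies $\widehat\beta_0^+$.

For $\ell\ge1$, the factors $H$ in $\lambda^{\ell/2}\Lambda_\ell$ occur only in terms of weight at least $2$. So the only such term in $\widehat\beta_1^+$ comes from $e^{-\Lambda_0}$, and it equals $-H_{1,h}\widehat\beta_0^+$ with $h=h_{0,1}$. For $b^-$, the probability $\pr(S_m\le0)$ is replaced by $\pr(S_m>0)$, which changes the sign of $h$.
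\end{proof}

By \eqref{intbound} we also have, for $t\le n$,
\begin{equation}\label{betabound}
|\partial_t^a\partial_y^j\beta_\nu^\pm(t,y)|\le C_{a,j}\,y^{-2-\nu-2a-j}.
\end{equation}

\section{Proof of Theorem \ref{t2}}\label{s:2}

For $x=0$ the theorem follows from Proposition~\ref{zero} and \eqref{invert}. Let $x>0$, $R=1+x$ and $M=\min(\sqrt n,y)$. Suppose first that $R\le M/2$. By \eqref{spitzer},
\[
p_n(x,y)=\sum_{k=0}^{n-1}\sum_{a<x}b_k^-(a)\,b_{n-k}^+(y-x+a),
\]
and here $y-x+a\ge y/2\ge1$. We have $\sum_kb_k^-[0,x)\le CR$. Also $b_k^-[0,x)\le CR/k$, by \eqref{apriori} for the reflected walk started at $1$. Hence $\sum_{k<n}b_k^-[0,x)(n-k)^{-1/2}\le CR/\sqrt n$. Replacing $b^+$ by $\beta^+$ therefore costs $O(RM^{-r-3}\log n)$.

By \eqref{spitzer}, the resulting sum equals
\[
\frac1{2\pi\ii}\int_{\Re\lambda=1/n}e^{\lambda n}\int_{[0,x)}\widehat\beta^+(\lambda,y-x+a)\,\exp\Bigl(\sum_me^{-\lambda m}L_m\Bigr)(da)\,d\lambda,
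\]
where the exponential is taken on $[0,x)\times\{0\}$. Expand the exponential by Proposition~\ref{exp}, with $A=1$ and $\varepsilon=|\lambda|$. Expand $\widehat\beta^+$ in powers of $a-x$ up to order $r$. The main terms are
\[
\frac1{j!}\,\partial_y^j\widehat\beta_{\nu'}^+(\lambda,y)\int_{[0,x)}(a-x)^j\,\bigl(G^-*Y_{\nu''}(e^{-\lambda\,\cdot})\bigr)(da).
\]
With $\nu=j+\nu'+\nu''$, such a term is $O\bigl(R^{\nu+1}|\lambda|^{\nu/2}e^{-cy|\lambda|^{1/2}}\bigr)$. The remainder terms satisfy the same bound with some $\nu\ge r+1$. By \eqref{intbound}, each term contributes $O(R^{\nu+1}y^{-\nu-2})$. So all terms with $\nu>r$ can be discarded.

Each remaining term has the form leading to \eqref{invert}, except that some factors $H_{i,h}$ are replaced by the measures $H_{i,\Pi_i}$. It therefore contributes $n^{-1-\nu/2}$ times a sum of orbit sums with kernels $K_{1,v}$ and depth at most $\nu$. The function $f_x$ is a product of piecewise polynomial functions and of
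\[
\int_{[0,x)}(a-x)^j\,\bigl(G^-*c_{j_1}*c_{j_2}*\cdots*\Pi_{i_1}(\theta_1)*\Pi_{i_2}(\theta_2)*\cdots\bigr)(da).
\]
As for \eqref{fxy}, this has bounded variation in each variable and is $O(R^{\nu+1})$. The inverse transform of $e^{-\kappa y}$ is $-\sigma^2g_t'(y)$, so \eqref{ladder} gives $P_0$.

Now let $R>M/2$. The $\nu$th term of the expansion is still $O(R^{\nu+1}y^{-\nu-2})$, and $p_n(x,y)\le CRM^{-2}$ by \eqref{apriori}. All these quantities are $O(R^{r+2}M^{-r-3})$. \qed

\section{Proof of Theorem \ref{t3}}\label{s:3}

Put $M=\min(\sqrt n,x,y)$. We split the paths that do leave the half-line at their minimum. By \eqref{spitzer},
\[
\gamma_n(y-x)-p_n(x,y)=\sum_{k=1}^{n-1}\ \sum_{\substack{z\ge0\\ z\in-x-k\delta+\Z}}b_k^-(x+z)\,b_{n-k}^+(y+z).
\]
Replacing $\gamma_n$ by $\widetilde\gamma_n$ costs $O(n^{-(r+2)/2})$ and gives terms of depth $0$.

Optional stopping gives $\sum_zz\,b_k^\pm(z)\le\E Z^\mp$, so $b_k^\pm[M,\infty)\le C/M$. By \eqref{betabound}, the corresponding sums of $|\beta^\pm|$ are also $O(1/M)$. Proposition~\ref{zero} thus allows us to replace $b^\pm$ by $\beta^\pm$, at a cost of
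\[
O\bigl(\sqrt n\,M^{-r-3}+nM^{-r-4}\log n\bigr)=O\bigl(nM^{-r-4}\log n\bigr).
\]

Put $F(t,z)=\beta^-(t,x+z)\beta^+(n-t,y+z)$. This function is smooth in $t\in\R$ and vanishes for $t\notin(0,n)$. By \eqref{betabound},
\begin{equation}\label{Fbound}
|\partial_t^a\partial_z^jF|\le C_{a,j}(M+z)^{-4-2a-j}.
\end{equation}
Apply \eqref{EM} to the sum over $z$. In the integral term, also replace the sum over $k$ by an integral, using the Euler--Maclaurin formula of order $r+1$; it has no boundary terms. Up to $O(nM^{-r-4})$, the double sum becomes
\begin{equation}\label{three}
\int_0^n\!\!\int_0^\infty F(t,z)\,dz\,dt-\sum_{j=1}^r\frac1{j!}\sum_{k=1}^{n-1}\cB_j(\{-x-k\delta\})\,\partial_z^{j-1}F(k,0).
\end{equation}

Consider the part of $F$ that comes from $\beta_{\nu'}^-\beta_{\nu''}^+$. The first term of \eqref{three} is a convolution in time. Its transform $\int_0^\infty\widehat\beta_{\nu'}^-(\lambda,x+z)\widehat\beta_{\nu''}^+(\lambda,y+z)\,dz$ is a sum of terms
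\[
\lambda^{-1/2}(x\sqrt\lambda)^a(y\sqrt\lambda)^be^{-\kappa(x+y)}
\]
multiplied by symbols of weight $\nu=\nu'+\nu''$. By \eqref{invert}, it gives $n^{-(\nu+1)/2}$ times orbit sums of the required form.

In the $j$th of the other terms put $\nu=\nu'+\nu''+j$, and apply \eqref{invert} to both factors. The sum over $k$ provides one more variable $s=k/n$. We obtain $n^{-(\nu+1)/2}$ times orbit sums of depth at most $1+\nu'+\nu''\le\nu$. Their kernels have the form $K_{s,u}(t')K_{1-s,v}(t'')$.

In both cases the contribution is $O(nM^{-3-\nu})$, by \eqref{betabound}. So the terms with $\nu>r$ can be discarded, and the expansion is proved.

By \eqref{ladder}, $\widehat\beta_0^-(\lambda,x)\widehat\beta_0^+(\lambda,y)=2\sigma^{-2}e^{-\kappa(x+y)}$. Hence the term $\nu=0$ of \eqref{three} is $g_n(x+y)$. For $\nu=1$, the two factors $H_{1,h}$ in the convolution cancel, by Proposition~\ref{zero}. The only remaining sum of positive depth comes from $j=1$, where
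\[
\beta_0^-(k,x)\beta_0^+(n-k,y)=2\sigma^2g_k'(x)g_{n-k}'(y).
\]
This gives \eqref{B1}. \qed

\section{Proofs of Theorems \ref{t4}, \ref{t5} and \ref{t6}}\label{s:ar}

We first study orbit sums of depth one. Say that a distribution $T$ on $(0,\infty)$ \emph{has rate} $A$ if, for some $N$,
\[
|T(\phi(\cdot/L))|\le C\|\phi\|_{C^N}L^{-A}
\]
for all $L\ge1$ and all smooth $\phi$ supported in $[\frac12,2]$. Fix a smooth function $\omega$ with $\omega=0$ on $(0,\frac12]$ and $\omega=1$ on $[1,\infty)$. A kernel of depth one has an expansion $K(t)\sim\sum_{j\ge0}K_jt^{j-1/2}$ at zero. All error terms below are controlled by finitely many seminorms of $K$.

\begin{lemma}\label{dyadic}
Let $T$ have rate $A>-\frac32$, where $A\notin\frac12+\Z$. Then there are constants $d_j$ such that
\[
T\bigl(\omega K(\cdot/n)\bigr)=\sum_{0\le j<A+1/2}d_jK_jn^{1/2-j}+O(n^{-A}).
\]
If all $K_j$ vanish, the condition $A\notin\frac12+\Z$ is not needed.
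\end{lemma}

\begin{proof}
Write $\omega=\sum_{L=1,2,4,\dots}\phi(\cdot/L)$ with $\phi(t)=\omega(t)-\omega(t/2)$. A block with $L>n$ contributes $O((L/n)^{-3/2}L^{-A})$. In a block with $L\le n$, subtract from $K$ the terms with $j-\frac12<A$. What is left contributes $O((L/n)^{A'}L^{-A})$ for some $A'>A$. These bounds sum to $O(n^{-A})$. For $j-\frac12<A$, the series $d_j=\sum_LT(t^{j-1/2}\phi(t/L))$ converges, and its tail over $L>n$ is $O(n^{j-1/2-A})$.
\end{proof}

For a function $h$ on $\T$, let $\bar h$ be the mean value of the sequence $h(m\delta)$, and put
\[
T^h(\phi)=\sum_{m\ge1}h(m\delta)\phi(m)-\bar h\int\phi .
\]
Then
\begin{equation}\label{split}
n\langle K,h\rangle_n=n\bar h\int K-\bar h\int(1-\omega)K(\cdot/n)+T^h\bigl(\omega K(\cdot/n)\bigr).
\end{equation}
The middle term has a complete expansion in the quantities $K_jn^{1/2-j}$.

When $\delta$ is a quadratic irrational, put $\fM=\Z+\delta\Z$ and write $\alpha'$ for the conjugate of $\alpha$. Fix a unit $E>1$ with $E'=1/E$ and $E\fM=\fM$.

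\begin{lemma}\label{rates}
\begin{enumerate}
\item[(a)] If $\delta$ is rational, then $T^h$ has every rate, with constant $C\sup|h|$.
\item[(b)] If $\delta$ is irrational, \eqref{D} holds and $h$ has bounded variation, then $T^h$ has rate $\rho/2-1$, with constant $C(\sup|h|+\operatorname{Var}h)$.
\item[(c)] Let $\delta$ be a quadratic irrational and let $h$ be piecewise polynomial. There are distributions $T_0,T_1,\dots$ with $T_a(\phi(\cdot/E))=E^{-a}T_a(\phi)$ such that $T^h-\sum_{a<A}T_a$ has rate $A$ for every integer $A\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi_L=\phi(\cdot/L)$. Part (a) is the Euler--Maclaurin formula on each residue class modulo $q$. The same formula allows us to assume $\bar h=0$ in (b) and (c).

(b) Let $1=q_0\le q_1<\dots$ be the denominators of the convergents of $\delta$. Since $\|q_i\delta\|\le1/q_{i+1}$, condition \eqref{D} gives $q_i\ge cq_{i+1}^{\rho/2}$. Recall also that $\rho\le2$.

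Let $A_i$ be convolution on $\Z$ with the law of the difference of two independent uniform variables on $\{1,\dots,q_i\}$. The Denjoy--Koksma inequality \cite[Chapter VI]{Her} says that any $q_i$ consecutive terms of $a_m=h(m\delta)$ have a sum of modulus at most $\operatorname{Var}h$. So $\|A_ia\|_\infty\le\operatorname{Var}h/q_i$. By the symmetry of $A_i$, we have $\|(1-A_i)\phi_L\|_{\ell^1}\le C\|\phi\|_{C^2}q_i^2/L$ for $q_i\le L$.

Choose $I$ with $q_I\le L<q_{I+1}$. Since $A_0$ is the identity,
\[
a=A_Ia+\sum_{i<I}\bigl[(1-A_{i+1})A_i-(1-A_i)A_{i+1}\bigr]a .
\]
Therefore
\[
|T^h(\phi_L)|\le C\|\phi\|_{C^2}\operatorname{Var}h\,\Bigl(\frac L{q_I}+\sum_{i<I}\frac{q_{i+1}^2}{q_iL}\Bigr)\le C\|\phi\|_{C^2}\operatorname{Var}h\;L^{1-\rho/2}.
\]

(c) It suffices to treat $h(\theta)=\cB_j(\{\theta\})$ with $j\ge1$. Off the integers, this is a nonzero constant times $\sum_{l\ne0}l^{-j}e^{2\pi\ii l\theta}$. Apply Poisson's formula in $m$. For $\alpha=k-l\delta$ we have $\alpha'-\alpha=l(\delta-\delta')$, so
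\[
T^h(\phi_L)=c\lim_{Y\to\infty}\sum_{\substack{\alpha\in\fM\\0<|\alpha'-\alpha|\le Y}}\frac{\mathcal F\phi_L(\alpha)}{(\alpha'-\alpha)^j},\qquad\mathcal F\phi(\alpha)=\int\phi(t)e^{-2\pi\ii\alpha t}dt .
\]
On $\fM\setminus\{0\}$ the norm $|\alpha\alpha'|$ is bounded below. Hence at most $CPP'$ nonzero elements satisfy $|\alpha|\le P$ and $|\alpha'|\le P'$. Also $|\mathcal F\phi_L(\alpha)|\le C\|\phi\|_{C^N}L(1+L|\alpha|)^{-N}$. Summing over dyadic $P$ and $P'$ gives, for large $N$,
\begin{equation}\label{count}
\sum_{\alpha\ne0}|\alpha|^k|\alpha'|^{-b}|\mathcal F\phi_L(\alpha)|\le C\|\phi\|_{C^N}L^{1-k-b},\qquad k\ge0,\ b\ge2 .
\end{equation}
For $|\alpha|\le|\alpha'|/2$, expand $(\alpha'-\alpha)^{-j}$ in powers of $\alpha/\alpha'$, and bound the remainder by \eqref{count}. The other nonzero $\alpha$ are bounded away from zero, so they contribute less than any power of $1/L$ to each sum. Thus, to any rate, $T^h$ is a combination of the distributions
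\begin{equation}\label{hecke}
\phi\mapsto\lim_{Y\to\infty}\sum_{0<|\alpha'|\le Y}\alpha^k(\alpha')^{-j-k}\,\mathcal F\phi(\alpha),\qquad k\ge0 .
\end{equation}

These series converge absolutely unless $j=1$ and $k=0$. In that case the limit exists with the truncation $|\alpha'-\alpha|\le Y$, because all the other terms converge. The two truncations differ only where $\bigl||\alpha'|-Y\bigr|\le|\alpha|$. For $P\ge1$ there are $O(P^2)$ such $\alpha$ with $|\alpha|\le P$, so their contribution tends to zero.

Finally, the substitution $\alpha\mapsto\alpha/E$ shows that \eqref{hecke} has the required homogeneity, with $a=j+2k-1$.
\end{proof}

Orbit sums of higher depth are expanded one variable at a time. This is legitimate because a continuous linear functional on kernels of depth one, applied in one variable, maps kernels of depth $d$ continuously to kernels of depth $d-1$.

\begin{proof}[Proof of Theorem \ref{t4}]
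On the finite orbit of $\delta$, every function of $d$ variables is a sum of products. By \eqref{split} and Lemmas~\ref{dyadic} and~\ref{rates}(a), every orbit sum has a complete expansion in powers of $n^{-1/2}$. Its coefficients, and the constants in its remainders, are $O(\sup|f|)$. This gives Theorem~\ref{t1} with coefficients independent of $n$.

The sequence $h(m\delta)$ is periodic. So $\sum_mh(m\delta)m^{-1-i/2}e^{-\lambda m}$ equals $\bar h\,\Gamma(-i/2)\lambda^{i/2}$ plus a function analytic near zero. Hence, for $i\le r$ and $\Re\lambda>0$,
\begin{equation}\label{lerch}
H_{i,h}(\lambda)=\sum_{j=i}^ra_j\lambda^{j/2}+O\bigl(\sup|h|\,|\lambda|^{(r+1)/2}\bigr),\qquad|a_j|\le C\sup|h| .
\end{equation}
For $|\lambda|$ bounded below this follows directly from \eqref{Hbound}. The same formula holds for the measures $H_{i,\Pi_i}$.

Fix $x,y$. By \eqref{spitzer}, Proposition~\ref{exp} and \eqref{lerch}, the series $\sum_ne^{-\lambda n}p_n(x,y)$ is a polynomial in $\sqrt\lambda$ plus $O(\lambda^{(r+1)/2})$ as $\lambda\downarrow0$. The admissible $n$ form a residue class. A nonzero $U_\nu$ with odd $\nu\le r$ would produce a term $\lambda^{(\nu+1)/2}\log\lambda$. So these $U_\nu$ vanish.

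In Sections~\ref{s:zero}--\ref{s:3}, formula \eqref{lerch} lets us replace every factor $H$ by a polynomial in $\sqrt\lambda$, within the errors already allowed. In \eqref{three}, apply the Euler--Maclaurin formula on residue classes. By \eqref{Fbound}, each sum over $k$ becomes an integral, up to $O(nM^{-r-4})$. The integral is multiplied by the mean of $\cB_j(\{-x-k\delta\})$, which depends only on $\{qx\}$. These integrals are convolutions in time. For $j\ge-1$, the inverse transform of $\lambda^{j/2}e^{-\kappa z}$ is a multiple of $g_t^{(j+1)}(z)$. This gives the stated forms of $P_\nu$ and $B_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Assume \eqref{D}, so that $\rho\le2$. The kernel in \eqref{B1} vanishes to infinite order at zero, and $\xi$ has mean zero. By Lemmas~\ref{dyadic} and~\ref{rates}(b), $B_1=B_1^\circ+O(n^{-\rho/2})$, uniformly in $x$. For $\rho\le1$ this proves \eqref{pure}.

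Let $\rho>1$, and let $f$ have uniformly bounded variation in each variable. Applying the same lemmas in each variable gives
\begin{equation}\label{first}
\langle K,f\rangle_n=\int K\int_{\T^d}f+O(n^{-1/2}).
\end{equation}
Use this for $B_2$. The limit is smooth in $(u,v)$ and does not depend on $\{x\}$. The terms with $\nu\ge3$ are $O(n^{-2})$, so \eqref{pure} follows.

For \eqref{pure1}, the lemmas together with \eqref{U1} and \eqref{beta} give
\[
U_1=c(x,y)n^{-1/2}+O(n^{-\rho/2}).
\]
If $\rho>1$, we also apply \eqref{first} to $U_2$. The resulting coefficient $\widetilde U$ is a locally uniform limit of linear combinations of values and integrals of the functions \eqref{fxy}. It is therefore locally bounded and left-continuous in each variable.

Conversely, assume \eqref{pure}. By Theorem~\ref{t3}, $\widetilde B_0=B_0$. It suffices to consider $q$ for which $\|q\delta\|$ is small. Put
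\[
n=\lfloor1/(4\|q\delta\|)\rfloor,\qquad \theta=1/(3q).
\]
Choose admissible $x,y\in[\sqrt n,\sqrt n+1]$ with $x\in\theta+\Z$. For $k\le n$, the point $S_k$ lies within $1/(4q)$ of $q^{-1}\Z$. Hence $x'+S_k\ne0$ for all $x'\in[x,x+\theta]$, and so
\[
p_n(x+\theta,y+\theta)=p_n(x,y).
\]
Under this shift, the leading term of \eqref{pure} grows by $g_n(x+y)-g_n(x+y+2\theta)\ge c\theta/n$. The other terms change by $O(\theta n^{-3/2})$. Thus $\theta/n\le Cn^{-1-\rho/2}$, that is, $q\ge cn^{\rho/2}$. This is \eqref{D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t6}]
In both cases all functions $f$ are products of piecewise polynomial functions. Let $T_a$ be as in Lemma~\ref{rates}(c), and put $F(n)=T_a(\omega K(\cdot/n))$ for real $n\ge1$. By homogeneity, for every $J$,
\[
E^aF(En)-F(n)=T_a\bigl((\omega(E\,\cdot)-\omega)K(\cdot/n)\bigr)=\sum_{j<J}d_jK_jn^{1/2-j}+O(n^{1/2-J})
\]
with some constants $d_j$, since $\omega(E\,\cdot)-\omega$ has compact support. As $a+\frac12-j\ne0$, we may define
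\[
\widetilde F(n)=n^a\Bigl(F(n)-\sum_{j<J}\frac{d_jK_j\,n^{1/2-j}}{E^{a+1/2-j}-1}\Bigr).
\]
Then $\widetilde F(En)-\widetilde F(n)=O(n^{a+1/2-J})$. For $J>a+\frac12$, the limit $\lim_k\widetilde F(E^kn)$ exists. It is continuous and $\log E$-periodic in $\log n$, and it differs from $\widetilde F(n)$ by $O(n^{a+1/2-J})$.

Combine this with \eqref{split} and Lemma~\ref{dyadic}. We find that $\langle K,h\rangle_n$ has a complete expansion in powers $n^{-\nu/2}$, with coefficients periodic in $\log n$. For $\nu=0,1$ the coefficients are constant. Treating one variable at a time gives the same for every depth. Theorems~\ref{t2} and~\ref{t3} now yield both expansions, and show that the coefficients with $\nu\le2$ are constant.

It remains to show that $\Psi_3$ is not constant. By \eqref{B1}, up to a function of $(u,v)$, it is a nonzero multiple of $T(K(\cdot/n))$. Here $K(t)=g_t'(u)g_{1-t}'(v)$, and $T$ is the distribution \eqref{hecke} with $j=1$ and $k=0$.

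Take $\phi\in C_c^\infty(0,\infty)$ with $\int\phi=1$. Since $E^l\in\fM$, we may shift the summation variable by $E^l$ and obtain
\[
T\bigl(e^{2\pi\ii E^lt}\phi\bigr)=E^l+\sum_{\alpha\ne0,-E^l}\frac{\mathcal F\phi(\alpha)}{\alpha'+E^{-l}}=E^l+T(\phi)+o(1),\qquad l\to\infty .
\]
For the last equality, use \eqref{count} when $|\alpha'|\ge2E^{-l}$. All other terms have $|\alpha|\ge cE^l$ and are negligible. So $T$ is not a multiple of $dt/t$.

Viewed as a periodic distribution in $\log t$, the distribution $T$ therefore has a nonzero Fourier coefficient at some frequency $\zeta\ne0$. The corresponding coefficient of $T(K(\cdot/n))$, as a function of $\log n$, is this number times $\int K(t)t^{\ii\zeta-1}dt$. As $u=v\to\infty$, the nonnegative function $K$ concentrates at $t=\frac12$. So the integral is nonzero for large $u=v$.
\end{proof}

\end{document}
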